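\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\euc}{\mathbb{E}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Shadow}{{\mathcal S}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\mathopen|#1\mathclose|}

\begin{document}

\title{EVASION PATHS FROM \v{C}ECH COMPLEXES AND CYCLIC ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitely many disc-shaped sensors moving in a planar domain,
with no knowledge of their coordinates. An evasion path is a continuous
motion of an intruder who is never covered. Adams and Carlsson showed
that the time-varying \v{C}ech complex does not determine whether such
a path exists. They asked whether it does, for connected networks, once
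each sensor also reports the cyclic order of its neighbors.

We show that the answer is yes, and that the decision takes polynomial
time. The discs may have unequal, unknown and time-varying radii. The
analogous statement holds for the shadow of a Rips complex, where the
input is just the communication graph with its cyclic orders. The proof
deletes redundant sensors, recovers the orientation of each remaining
triangle by a majority vote of its vertices, and uses the cone spanned
by two crossing edges to multiply homology classes. The uncovered
regions are read from the idempotents of this product.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given a finite set of sensors moving in a domain $D\subset\euc^2$, each
covering a closed disc, an \df{evasion path} is a continuous map
$x\colon[0,1]\to D$ such that $x(t)$ is uncovered at every time $t$.
The \df{evasion problem} is to decide whether such a path exists without
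knowing where the sensors are. The usual input is the \df{\v{C}ech
complex}, whose simplices are the sets of sensors whose discs have a
common point. Simpler sensors report only which pairs are within
communication range. The flag complex of this graph is the \df{Rips
complex}.

The topological study of the problem began with de Silva and Ghrist
\cite{DG}, who gave a homological condition that rules out evasion.
Adams and Carlsson \cite{AC} proved that no condition on the \v{C}ech
complex alone can be both necessary and sufficient. They constructed
two networks with the same time-varying \v{C}ech complex, only one of
which can be evaded.

Adams and Carlsson also gave an exact criterion for connected planar
networks with stronger sensors. Its input is the \df{alpha complex},
the nerve of the discs clipped to their Voronoi cells, together with
the \df{cyclic order} of the neighbors about each sensor. The edges of
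the alpha complex form a plane graph, so the cyclic orders trace out
its faces. However, sensors must measure distances to find the alpha
complex. Adams and Carlsson therefore posed the following open question.

\begin{quote}
\emph{For a planar network whose covered region is always connected, do
the time-varying \v{C}ech complex and the time-varying cyclic orders
determine whether an evasion path exists?}
\end{quote}

We know of no earlier answer. The algorithm of \cite{AGMOW} works with
alpha complexes. Ghrist and Krishnan \cite{GK} obtain an exact criterion
from positive cones in homology and cohomology, and Carlsson and
Filippenko \cite{CF} obtain one from cup products on the boundary of
the covered region. Both take information about the embedding as input.
For unit disc graphs, Bruck, Gao and Jiang \cite{BGJ} find a planar
spanning subgraph from the numerical angles between edges. A cyclic
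order carries much less: it does not even say whether an angle
exceeds~$\pi$.

The difficulty is that edges of a \v{C}ech complex can cross, and then
tracing faces gives wrong answers. Chambers, de Silva, Erickson and
Ghrist \cite{CDEG} met crossings when comparing a planar Rips complex
with its \df{shadow}, the union of the convex hulls of its simplices.
Their key observation is that two crossing edges span a cone. A path
that turns at a crossing can thus be rerouted through the apex, an
operation they call \df{chaining}. They used this to prove that the
complex and its shadow have the same fundamental group.

This paper uses chaining to compute a finer invariant. A cycle of the
complex has a winding number about each uncovered region, and these
functions can be multiplied pointwise. The product determines the
regions; the use of a ring to recover components is also central to
\cite{CF}. Chaining gives a formula for the product in which only the
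signs of the crossings appear, and not their order along the edges.
The crossings themselves are not determined by the data
(\S\ref{sec:limits}), but they become so after redundant sensors are
deleted.

Our principal results, in order of appearance, are as follows. Each
holds for \v{C}ech complexes of discs with arbitrary radii, and also
for Rips complexes with the shadow as covered set.

\begin{enumerate}
\item
If the link of every vertex is disconnected, then the complex and the
cyclic orders determine the orientation of every 2-simplex and every
crossing of two edges (\S\ref{sec:lemmas}).
\item
For every connected network, they determine the homology class of the
boundary of each uncovered region (Theorem~\ref{thm:main}).
\item
For every mobile network that stays connected, they determine whether
an evasion path exists, in polynomial time (Theorem~\ref{thm:evasion}).
This answers the question of Adams and Carlsson.
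\end{enumerate}

\section{Planar networks and their shadows}
\label{sec:static}

In this section and the next, the sensors do not move. Chains and
homology have rational coefficients.

\subsection{Regions and boundary classes}

A \df{network} consists of a finite set $V\subset\euc^2$ of sensors, a
simplicial complex $K$ on $V$, and a \df{covered set} $X\subset\euc^2$.
We consider two kinds.
\begin{itemize}
\item
In a \df{\v{C}ech network}, each $v\in V$ is the center of a closed disc
$B_v$ of radius $r_v>0$. The complex $K$ is the nerve of the discs, and
$X$ is their union.
\item
In a \df{Rips network}, the simplices of $K$ are the subsets of diameter
at most $1$, and $X$ is the shadow of $K$.
\end{itemize}
In both cases let $p\colon K\to\euc^2$ be the map that fixes the sensors
and is affine on simplices, and let $\Shadow=p(K)$ be the shadow. We
call the 2-simplices \df{filled triangles}. By Carath\'eodory's theorem,
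$\Shadow$ is the union of the vertices, edges and filled triangles.
Deleting sensors gives a network of the same kind. The components of
$\euc^2\setminus X$, including the unbounded one, are the \df{regions}.
They form a finite set $\Omega$.

A network is \df{regular} if no sensor has two neighbors in the same
direction, which is just the condition for the cyclic orders to be
defined. Its \df{cyclic data} are the abstract 2-skeleton of $K$ and
the counterclockwise cyclic order of the neighbors about each sensor.
An object is \df{readable} if it can be computed from the cyclic data
in polynomial time.

We will use several times that the points strictly closer to $z$ than
to $z'$ form a convex set. Adamaszek, Frick and Vakili \cite{AFV} use
bisectors in the same way for Rips complexes.

\begin{lemma}
\label{lem:cover}
In a \v{C}ech network, the convex hull of a simplex $\sigma$ lies in
$\bigcup_{v\in\sigma}B_v$. Hence $\Shadow\subseteq X$ in every network.
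\end{lemma}

\begin{proof}
Let $z$ be common to these discs, and let $x$ be in the convex hull. If
$x$ lay in none of the discs, then every $v\in\sigma$ would be strictly
closer to $z$ than to $x$. By convexity so would $x$, which is absurd.
\end{proof}

For a 1-cycle $\gamma$ of $K$ and a point $z$ on no edge, let
$w_\gamma(z)$ be the winding number of $p(\gamma)$ about $z$. The
function $w_\gamma$ is constant on each region. Its restriction to
$\euc^2\setminus\Shadow$ depends only on the homology class of $\gamma$.

\begin{proposition}
\label{prop:duality}
The map $\gamma\mapsto w_\gamma$ induces an isomorphism from $H_1(K)$
to the space of functions $\Omega\to\rat$ modulo constants.
\end{proposition}

\begin{proof}
With $H_1(X)$ in place of $H_1(K)$, this is Alexander duality for the
compact triangulable set $X$. So we need $p_*\colon H_1(K)\to H_1(X)$
to be an isomorphism. For Rips networks this follows from the theorem
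of \cite{CDEG} that $p\colon K\to\Shadow$ induces isomorphisms on
$\pi_0$ and $\pi_1$.

For \v{C}ech networks, choose $z_\sigma\in\bigcap_{v\in\sigma}B_v$ for
each simplex $\sigma$. By the nerve theorem for compact convex sets
\cite{BKRR}, the map that sends the barycenter of $\sigma$ to
$z_\sigma$, and is affine on the barycentric subdivision, is a homotopy
equivalence $K\to X$. Both this map and $p$ send $\sigma$ into
$\bigcup_{v\in\sigma}B_v$, which is star-shaped about $z_\sigma$. The
two maps are therefore homotopic, by the carrier lemma \cite{Bjorner}.
\end{proof}

\begin{definition}
The \df{boundary class} $b_H\in H_1(K)$ of a region $H$ is the class
that corresponds to the indicator function of $H$.
\end{definition}

Up to scaling, the only linear relation among the boundary classes is
$\sum_{H\in\Omega}b_H=0$. Consequently,
\begin{equation}
\label{eq:subsets}
\text{a proper subset $\Omega'\subsetneq\Omega$ is determined by the
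class }\sum_{H\in\Omega'}b_H .
\end{equation}

\subsection{Technical lemmas}
\label{sec:lemmas}

From now until \S\ref{sec:evasion}, all networks are regular. Then no
sensor lies in the relative interior of an edge. Such a sensor would be
adjacent to an endpoint (by Lemma~\ref{lem:cover} in the \v{C}ech case),
and that endpoint would have two neighbors in the same direction. Hence
filled triangles are nondegenerate. Two edges that meet either share
just an endpoint, or \df{cross} transversally at an interior point of
both.

The Rips case of the first lemma is \cite[Proposition 2.1]{CDEG}.

\begin{lemma}
\label{lem:apex}
If two edges cross, then some endpoint of one spans a filled triangle
with the other. We call such an endpoint an \df{apex} of the crossing.
\end{lemma}

\begin{proof}
Let $ab$ and $cd$ cross at $x$. In a Rips network, suppose that $a$ is
the endpoint nearest to $x$. Then
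$\abs{ac}\le\abs{dx}+\abs{xc}\le1$, and likewise $\abs{ad}\le1$.

In a \v{C}ech network, choose $z\in B_a\cap B_b$ and
$z'\in B_c\cap B_d$. If there is no apex, then $z'\notin B_a\cup B_b$
and $z\notin B_c\cup B_d$. So $a$ and $b$ are strictly closer to $z$
than to $z'$, and the reverse holds for $c$ and $d$. The two segments
are then disjoint, a contradiction.
\end{proof}

The next lemma says which sensors can be ignored. Its hypothesis can be
checked in the 2-skeleton.

\begin{lemma}
\label{lem:prune}
Let $K$ be connected with $H_1(K)\ne0$, and let $v$ have a nonempty
connected link. Then $K-v$ is connected, the map
$\iota\colon H_1(K-v)\to H_1(K)$ is onto, and the boundary classes of
$K$ are the nonzero images under $\iota$ of those of $K-v$.
\end{lemma}

\begin{proof}
A path $uvu'$ is homotopic, across filled triangles, to a path from $u$
to $u'$ in the link of $v$. This proves the first two claims.

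Each region $H$ of the network lies in a region $\rho(H)$ of the network
without $v$. Comparing winding numbers gives
\[
\iota(b_{H'})=\sum_{\rho(H)=H'}b_H .
\]
If $\rho(H_1)=\rho(H_2)$, then each cycle of $K-v$ has equal winding
numbers about these two regions. Since $\iota$ is onto, so does each
cycle of $K$, and Proposition~\ref{prop:duality} shows that the regions
coincide. Thus $\rho$ is injective. Finally, no $b_H$ is zero, since
$H_1(K)\ne0$ implies $\abs{\Omega}\ge2$.
\end{proof}

Call a connected network \df{reduced} if the link of every vertex has
at least two components. In a reduced \v{C}ech network,
\begin{equation}
\label{eq:exposed}
\text{every disc contains a point that lies in no other disc.}
\end{equation}
Otherwise the closed sets $B_v\cap B_u$, for $u$ adjacent to $v$, would
cover the connected set $B_v$. Their intersection graph would then be
connected, but that graph is the 1-skeleton of the link of $v$.

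The following proposition is the main geometric step.

\begin{proposition}
\label{prop:vote}
In a reduced network, the orientation of every filled triangle is
readable.
\end{proposition}

\begin{proof}
Let $T=abc$ be filled. Choose a neighbor $a'$ of $a$ in a component of
the link of $a$ that does not contain the edge $bc$. Let $a$ vote that
$(a,b,c)$ is counterclockwise if $b,c,a'$ occur in this counterclockwise
order about $a$, and that it is clockwise otherwise. The vote is wrong
exactly when the edge $aa'$ leaves $a$ through the inner angle of $T$.
Let $b$ and $c$ vote in the same way, using neighbors $b'$ and $c'$. We
show that at most one vote is wrong, so that the majority is right.

Suppose that $a$ and $b$ both vote wrongly.

\medskip
\textit{The \v{C}ech case.} Let $y_a$ be the point of $\partial B_a$ on
the ray from $a$ through $a'$. The discs $B_a$ and $B_{a'}$ meet, and by
\eqref{eq:exposed} the second does not lie in the first. Hence
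$r_a-r_{a'}<\abs{aa'}\le r_a+r_{a'}$, which gives $y_a\in B_{a'}$.
Neither $aa'b$ nor $aa'c$ is filled, so
\[
y_a\notin B_b\cup B_c .
\]
We claim that $y_a$ lies strictly beyond the side $bc$. It does not lie
on that side, which is contained in $B_b\cup B_c$ by
Lemma~\ref{lem:cover}. If it lay before that side, then points of the
ray just beyond $y_a$ would be in $T$ but in none of $B_a,B_b,B_c$,
again contrary to Lemma~\ref{lem:cover}.

In the same way we obtain $y_b\in\partial B_b$ beyond the side $ac$,
with $y_b\notin B_a$. The segments $ay_a$ and $by_b$ each run from a
vertex of $T$ through the opposite side, so they meet. The triangle
inequality at the meeting point gives
\[
r_a+r_b<\abs{ay_b}+\abs{by_a}\le\abs{ay_a}+\abs{by_b}=r_a+r_b ,
\]
a contradiction.

\medskip
\textit{The Rips case.} Neither $aa'b$ nor $bb'a$ is filled, so
$\abs{ba'}>1$ and $\abs{ab'}>1$. Since $T$ has diameter at most $1$,
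both $a'$ and $b'$ lie outside $T$. So the segments $aa'$ and $bb'$
meet, and $2<\abs{ab'}+\abs{ba'}\le\abs{aa'}+\abs{bb'}\le2$.
\end{proof}

If $(a,b,c)$ is counterclockwise, then the inner angle at $a$ runs
counterclockwise from $ab$ to $ac$. So in a reduced network we can also
read which edges at $a$ lie in this angle.

Give each edge $e$ an arbitrary direction, and write $e^+$ for its head.
For crossing edges, set $\varepsilon(e,f)=1$ if $e$ passes from the
right of $f$ to its left, and $\varepsilon(e,f)=-1$ otherwise. Note that
$\varepsilon(f,e)=-\varepsilon(e,f)$.

\begin{proposition}
\label{prop:cross}
In a reduced network, the following are readable:
\begin{enumerate}
\item which sensors lie in the interior of each filled triangle;
\item which pairs of edges cross, together with the sign and an apex of
each crossing.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We claim that $v$ is interior to a filled triangle $T$ if and only
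if $T$ has a side $cd$ such that $cv$ and $dv$ are edges lying strictly
inside the inner angles of $T$ at $c$ and $d$. This condition is
readable. It is sufficient because $T$ is the intersection of any two
of its inner angles.

For necessity, we must show that an interior sensor $v$ is adjacent to
two vertices of $T$. In a Rips network it is adjacent to all three. In
a \v{C}ech network, use \eqref{eq:exposed} to choose $y\in B_v$ lying
in no other disc. By Lemma~\ref{lem:cover}, $y\notin T$, so the segment
$vy$ meets a side $cd$ of $T$. Choose $z\in B_c\cap B_d$. Both $c$ and
$d$ are strictly closer to $z$ than to $y$. If $z\notin B_v$, then $v$
and $y$ are strictly closer to $y$ than to $z$, and $vy$ cannot meet
$cd$. So $z\in B_v$, and $v$ is adjacent to $c$ and $d$.

(2) Suppose that $acd$ is filled and that $ab$ is an edge with
$b\notin\{c,d\}$. Then $ab$ crosses $cd$ if and only if $ab$ lies in the
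inner angle of $acd$ at $a$ and $b$ is not interior to $acd$. This is
readable by (1). By Lemma~\ref{lem:apex}, every crossing arises in this
way, with apex $a$. The orientation of $acd$ says on which side of $cd$
the point $a$ lies, and this gives the sign.
\end{proof}

\subsection{Multiplying cycles via chaining}
\label{sec:chaining}

Throughout this subsection the network is reduced. A \df{corner} is a
sector at a sensor between two consecutive edges. We take it so small
that it meets no edge, and lies entirely inside or entirely outside
each filled triangle. Every $w_\gamma$ is constant on every corner.

\begin{lemma}
\label{lem:corners}
Some corner disjoint from $\Shadow$ is readable. Fix a point $z_0$ in
it and set
\[
W_\gamma=w_\gamma-w_\gamma(z_0).
\]
Given a cycle $\gamma$, the value of $W_\gamma$ on every corner is
readable.
\end{lemma}

\begin{proof}
A corner at $v$ lies in a filled triangle $T$ exactly when $v$ is
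interior to $T$, or $v$ is a vertex of $T$ and the corner is in the
inner angle. Propositions~\ref{prop:vote} and~\ref{prop:cross} let us
test this. A corner lying in no filled triangle exists at any extreme
point of the convex hull of $V$.

Write $\gamma=\sum_e\gamma_e\,e$. Stepping across $e$ from right to left
increases $W_\gamma$ by $\gamma_e$, and this relates consecutive corners
at a sensor. Walking just to the left of $e$, from the corner at its
tail to the corner at its head, increases $W_\gamma$ by
$\sum_f\varepsilon(e,f)\gamma_f$, summed over the edges $f$ that cross
$e$. Since $K$ is connected, these two moves reach every corner from
the one containing $z_0$.
\end{proof}

Let $\overline W_\gamma(e)$ be the mean of the values of $W_\gamma$ on
the two corners beside $e$ at its tail. We write $[uv]$ for the directed
segment from $u$ to $v$, with $[uu]=0$.

\begin{definition}
\label{def:product}
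The \df{chaining product} of two cycles $\gamma$ and $\eta$ is the
1-chain
\begin{align*}
\gamma*\eta={}&
\sum_e\bigl(\gamma_e\overline W_\eta(e)+\eta_e\overline W_\gamma(e)\bigr)\,e\\
&+\sum_{\{e,f\}}\varepsilon(e,f)\,(\gamma_e\eta_f+\eta_e\gamma_f)\,
\bigl([a\,e^+]-[a\,f^+]\bigr).
\end{align*}
The second sum runs over unordered pairs of crossing edges, and $a$ is a
chosen apex of the pair.
\end{definition}

Each term of the second sum is unchanged when $e$ and $f$ are exchanged.
An apex is adjacent to the other three endpoints, so $\gamma*\eta$ is a
chain of $K$. It is readable by Proposition~\ref{prop:cross} and
Lemma~\ref{lem:corners}.

\begin{lemma}
\label{lem:product}
The chain $\gamma*\eta$ is a cycle, and
$W_{\gamma*\eta}=W_\gamma W_\eta$ on $\euc^2\setminus\Shadow$.
\end{lemma}

\begin{proof}
Subdivide the edges at all crossing points to obtain a plane graph $G$.
The function $h=W_\gamma W_\eta$ is constant on each face of $G$; let
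$h_\infty$ be its value on the unbounded face. Give each directed edge
of $G$ the coefficient $h_{\rm left}-h_{\rm right}$. The resulting chain
$\zeta$ is the boundary of $\sum_F(h(F)-h_\infty)F$, summed over the
bounded faces. So $\zeta$ is a cycle, and its winding number is
$h-h_\infty$.

Consider an edge of $G$ contained in the edge $e$ of $K$. Across it,
$W_\gamma$ jumps by $\gamma_e$ and $W_\eta$ jumps by $\eta_e$. Its
coefficient in $\zeta$ is therefore $\gamma_em_\eta+\eta_em_\gamma$,
where $m_\gamma$ and $m_\eta$ are the means of $W_\gamma$ and $W_\eta$
over its two sides. As we move along $e$, the mean $m_\gamma$ starts at
$\overline W_\gamma(e)$ and increases by $\varepsilon(e,f)\gamma_f$ at
the crossing with each edge $f$. The same holds for $\eta$.

Thus a crossing of $e$ and $f$ at the point $x$ adds
$\varepsilon(e,f)(\gamma_e\eta_f+\eta_e\gamma_f)$ to the coefficient of
the whole segment $[x\,e^+]$. By antisymmetry, it subtracts the same
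amount from $[x\,f^+]$. Hence $\zeta$ is given by the formula of
Definition~\ref{def:product}, with $[x\,e^+]-[x\,f^+]$ in place of
$[a\,e^+]-[a\,f^+]$.

It follows that $\zeta-\gamma*\eta$ is a linear combination of closed
triangular paths $[ax]+[xu]-[au]$, where $u$ is an endpoint of one of
two edges that cross at $x$ with apex $a$. The triangle $axu$ lies
either in the edge containing $a$, or in the filled triangle spanned by
$a$ and the other edge. So these paths have winding number zero about
every point outside $\Shadow$. We conclude that $\gamma*\eta$ is a cycle
and that $w_{\gamma*\eta}=h-h_\infty$ outside $\Shadow$. Since
$z_0\notin\Shadow$ and $h(z_0)=0$, subtracting the value at $z_0$ gives
the lemma.
\end{proof}

\section{Recovering the regions in $\euc^2$}
\label{sec:main}

We can now prove the reconstruction theorem.

\begin{theorem}
\label{thm:main}
For any connected regular \v{C}ech or Rips network in $\euc^2$, the set
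of boundary classes $\{b_H:H\in\Omega\}\subset H_1(K)$ can be computed
from the cyclic data in time polynomial in $\abs{V}$.
\end{theorem}

\begin{proof}
If $H_1(K)=0$, there is one region and its class is zero. Otherwise,
delete sensors with nonempty connected links, one at a time, for as long
as possible. By Lemma~\ref{lem:prune}, the network stays connected and
its first homology stays nonzero, so the process ends at a reduced
network. Its cyclic data are obtained by restriction, and its boundary
classes give those of the original network by the same lemma. We may
therefore assume that the network is reduced.

Let $A$ be the space of functions $W_\gamma$, restricted to
$\euc^2\setminus\Shadow$. The map $H_1(K)\to A$ is an isomorphism by
Proposition~\ref{prop:duality}, and $A$ is closed under multiplication
by Lemma~\ref{lem:product}. Every function in $A$ vanishes at $z_0$.
Hence $A\oplus\rat\cdot1$ is an algebra of functions, of dimension
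$\dim H_1(K)+1=\abs{\Omega}$.

Partition $\euc^2\setminus\Shadow$ into blocks, placing two points in
the same block if all functions in $A$ agree on them. By interpolation,
a finite-dimensional algebra of functions that contains the constants
consists of all functions that are constant on its blocks. So there are
exactly $\abs{\Omega}$ blocks. Each region lies in one block, and
distinct regions lie in distinct blocks by
Proposition~\ref{prop:duality}. Thus every block contains exactly one
region. Let $H_0$ be the region in the block of $z_0$. We have shown
that
\[
\bigl(H_1(K),*\bigr)\cong\rat^{\,\Omega\setminus\{H_0\}}
\]
as algebras, with the classes $b_H$, $H\ne H_0$, corresponding to the
standard basis vectors. The remaining class $b_{H_0}$ is minus their sum.

It remains to find this basis. Choose a basis $\gamma_1,\dots,\gamma_k$
of $H_1(K)$ from the fundamental cycles of a spanning tree. Use
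Definition~\ref{def:product} to compute the matrix $M_i$ of
multiplication by $\gamma_i$. Each $b_H$ with $H\ne H_0$ is an
eigenvector of $M_i$, with eigenvalue $W_{\gamma_i}(H)$. This is an
integer of absolute value at most $\abs{V}$, since $\gamma_i$ has at
most $\abs{V}$ edges.

Split $H_1(K)$ into the eigenspaces of $M_1$, split each of these by
$M_2$, and so on. There are at most $k$ nonzero pieces at any stage.
The functions $W_{\gamma_i}$ separate the regions, so the final pieces
are the lines $\rat\, b_H$. On each line, $b_H$ is the unique nonzero
solution of $b*b=b$. Every piece is defined by linear equations whose
coefficients come directly from the $M_i$ and their eigenvalues, so
exact linear algebra does all of this in polynomial time.
\end{proof}

\section{Mobile networks and evasion}
\label{sec:evasion}

A \df{mobile network} is a network whose sensors move continuously for
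$t\in[0,1]$, remaining distinct. In the \v{C}ech case the radii may also
vary continuously. Write $K(t)$ and $X(t)$ for the complex and the
covered set. We make the following assumptions, modeled on those of
\cite{DG,AC}.
\begin{itemize}
\item
The complex $K(t)$ is connected for every $t$.
\item
The time interval is partitioned into consecutive intervals
$I_0,\dots,I_m$, with $K(t)=K_j$ for $t\in I_j$. For each $j$, we are
given the cyclic data at one time in $I_j$ at which the network is
regular.
\item
The domain $D$ is compact, and $\partial D\subseteq X(t)$ for every $t$.
\end{itemize}
Each region then lies inside $D$ or outside $D$. A \df{fence cycle} is a
cycle $\varphi$, common to all the $K_j$, whose winding number is always
$1$ about the inside regions and $0$ about the others. For example, if
$D$ is a polygon whose sides are edges between stationary sensors, then
its counterclockwise boundary is a fence cycle.

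\begin{theorem}
\label{thm:evasion}
For a mobile \v{C}ech or Rips network as above, the existence of an
evasion path can be decided from the cyclic data and a fence cycle, in
time polynomial in $\abs{V}$ and $m$. If there is only one outside
region at every time, then the fence cycle is not needed.
\end{theorem}

The last hypothesis holds for a \v{C}ech network whose sensors lie in a
convex domain $D$. An uncovered point outside $D$ can then move directly
away from its nearest point of $D$, and it reaches infinity without
being covered.

The proof follows the plan of \cite{AC}, which tracks regions through a
layered graph. We use boundary classes in place of the faces of the
alpha complex. For a region $H$ at time $t$, let
$\lambda_H\colon H_1(K(t))\to\rat$ be the winding number about $H$. By
Proposition~\ref{prop:duality}, which does not require regularity,
distinct regions have distinct functionals.

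\begin{lemma}
\label{lem:local}
Let $H$ be a region at time $\tau$, and let $Y\subset H$ be compact. For
all $t$ close enough to $\tau$, we have $K(t)\subseteq K(\tau)$, and
every point of $Y$ lies in a region at time $t$ whose functional is
$\lambda_H\circ\iota$. Here $\iota\colon H_1(K(t))\to H_1(K(\tau))$ is
induced by inclusion.
\end{lemma}

\begin{proof}
Having no common point is an open condition on closed discs, and having
diameter greater than $1$ is an open condition on finite sets. So
$K(t)\subseteq K(\tau)$ for $t$ near $\tau$. The set $Y$ has positive
distance from $X(\tau)$. For $t$ near $\tau$, it therefore avoids both
$X(t)$ and the edges of $K(\tau)$ drawn at their positions at time $t$.
Winding numbers of cycles of $K(\tau)$ about points of $Y$ are thus
constant near $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evasion}]
We first describe how regions evolve. Fix $\tau\in I_j$ and a point in
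each region at time $\tau$. For $t\in I_j$ near $\tau$,
Lemma~\ref{lem:local} places these points in regions with the same
functionals. Since the number of regions is $\dim H_1(K_j)+1$, this
matches the regions at the two times bijectively, and it preserves the
property of lying inside $D$. So the set of functionals is constant on
$I_j$. We identify regions that have the same functional, and obtain one
set $\Omega_j$. The boundary classes are determined by the functionals,
so they too are constant on $I_j$.

Now let $I_j$ and $I_k$ be adjacent, and suppose that their common
endpoint belongs to $I_j$. By Lemma~\ref{lem:local},
$K_k\subseteq K_j$, and there is a map $\rho\colon\Omega_j\to\Omega_k$
with $\lambda_{\rho(H)}=\lambda_H\circ\iota$. It sends inside regions to
inside regions and outside regions to outside regions. Comparing winding
numbers gives
\begin{equation}
\label{eq:transition}
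\iota(b_{H'})=\sum_{\rho(H)=H'}b_H
\qquad\text{for every }H'\in\Omega_k .
\end{equation}
A \df{thread} is a choice of one region from each $\Omega_j$ such that
consecutive choices are related by these maps. Its regions are all
inside or all outside.

\medskip
\textit{Claim: An evasion path exists if and only if there is an inside
thread.} Let $x$ be an evasion path, and apply Lemma~\ref{lem:local} to
a small closed disc about $x(\tau)$. It shows that the region containing
$x(t)$ is constant on each $I_j$, and that consecutive regions are
related by $\rho$. They form an inside thread.

Conversely, an inside thread selects a region $H(t)\subset D$ at every
time. By Lemma~\ref{lem:local}, any point of $H(\tau)$ lies in $H(t)$
for all $t$ near $\tau$. By compactness, there are times
$0=s_0<\dots<s_q=1$ and points $z_1,\dots,z_q$ with $z_i\in H(t)$ for
all $t\in[s_{i-1},s_i]$. For $0<i<q$, join $z_i$ to $z_{i+1}$ by an arc
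in the connected open set $H(s_i)$. By the lemma, this arc stays
uncovered for a short time around $s_i$. An intruder who traverses each
arc during that time, and otherwise waits at the points $z_i$, follows
an evasion path. This proves the claim.

\medskip
To find the threads, compute the boundary classes of each $\Omega_j$ by
Theorem~\ref{thm:main}. In $H_1(K_j)$ we have
$[\varphi]=\sum_{H\subset D}b_H$. The unbounded region is outside, so
\eqref{eq:subsets} identifies the inside regions. If $H'$ is inside,
then $\rho^{-1}(H')$ consists of inside regions, so \eqref{eq:subsets}
and \eqref{eq:transition} identify this set as well. Both steps amount
to solving linear systems. Finding an inside thread is now a
reachability problem in a layered graph of polynomial size.

Finally, suppose that there is always just one outside region, and that
no fence cycle is given. If some $\Omega_j$ has a single element, there
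is no evasion path. Otherwise every $\Omega_j$ has both inside and
outside regions, so every fiber of every $\rho$ is a proper subset. All
the maps $\rho$ are then determined by \eqref{eq:subsets} and
\eqref{eq:transition}. The outside regions form exactly one thread, so
an evasion path exists if and only if there are at least two threads.
Dynamic programming on the layered graph decides this.
\end{proof}

The Rips case has a consequence for sensors that detect only pairwise
proximity. Suppose that they communicate at distance $1$ and sense at
distance at least $1/\sqrt3$, as in \cite{DG}. Then they cover the
shadow, by Jung's theorem and Lemma~\ref{lem:cover}.
Theorem~\ref{thm:evasion} decides exactly whether an intruder can avoid
the shadow, and a negative answer certifies that every intruder is
detected.

\section{Limits of the cyclic data}
\label{sec:limits}

The examples of \cite{AC} show that the cyclic orders cannot be dropped.
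We add two examples concerning our other hypotheses. Each can be read as
a Rips network or as a \v{C}ech network with discs of radius $1/2$. The
first shows why sensors must be deleted before crossings are computed.

\begin{proposition}
There are two connected regular networks with the same cyclic data such
that two edges cross in one and no edges cross in the other.
\end{proposition}

\begin{proof}
Take $b=(-0.49,0)$, $c=(0.49,0)$, $d=(0,-0.9)$ and $a=(0,\pm0.05)$. For
either sign, the complex consists of the filled triangle $abc$ and the
edge $ad$. The counterclockwise order about $a$ is $b,d,c$, and no other
sensor has three neighbors. The edge $ad$ crosses $bc$ only for the
positive sign.
\end{proof}

Here the links of $b$ and $c$ are connected, so these two sensors have
no way to vote on the orientation of $abc$.

\begin{proposition}
Theorem~\ref{thm:main} fails for disconnected networks.
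\end{proposition}

\begin{proof}
Take the vertices of a regular $40$-gon and a regular $10$-gon, both
with side length $0.9$. Let $\gamma$ and $\eta$ be their
counterclockwise boundaries. The cyclic data are the same whether the
polygons are concentric or far apart. The boundary classes are
$-\gamma$, $\gamma-\eta$, $\eta$ in the first case, and $\gamma$,
$\eta$, $-\gamma-\eta$ in the second.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Cyclic orders supply what the \v{C}ech complex lacks for the evasion
problem in a connected planar network, and no distance measurements are
needed. They do not determine the drawing of the complex, but they
determine enough of it to multiply cycles.

Several questions remain.
\begin{enumerate}
\item
Can the algorithm be distributed? The deletions, votes and crossing
tests each involve only sensors within two hops of one another. The
linear algebra in Theorem~\ref{thm:main} is global, and we repeat it
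after each change in the complex.
\item
Is there an analogue in $\euc^3$, in which each sensor reports the
orientations of triples of directions to its neighbors? The bisector
proof of Lemma~\ref{lem:apex} works for intersecting simplices in any
dimension. Multiplying 2-cycles, however, requires control of the curves
along which they meet.
\item
What can be certified when links near the communication threshold are
unreliable? Lemma~\ref{lem:apex} fails for the quasi-Rips complexes of
\cite{CDEG}, so one should perhaps seek a criterion that uses two
thresholds.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFV}
M. Adamaszek, F. Frick, and A. Vakili, ``On homotopy types of Euclidean
Rips complexes,'' \emph{Discrete Comput. Geom.} 58 (2017), 526--542.

\bibitem{AC}
H. Adams and G. Carlsson, ``Evasion paths in mobile sensor networks,''
\emph{Intl. J. Robotics Research} 34:1 (2015), 90--104.

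\bibitem{AGMOW}
H. Adams, D. Ghosh, C. Mask, W. Ott, and K. Williams, ``Efficient evader
detection in mobile sensor networks,'' preprint (2021).

\bibitem{BKRR}
U. Bauer, M. Kerber, F. Roll, and A. Rolle, ``A unified view on the
functorial nerve theorem and its variations,'' \emph{Expositiones
Mathematicae} 41:4 (2023), 125503.

\bibitem{Bjorner}
A. Bj\"orner, ``Topological methods,'' in \emph{Handbook of
Combinatorics}, North-Holland, 1995, 1819--1872.

\bibitem{BGJ}
J. Bruck, J. Gao, and A. Jiang, ``Localization and routing in sensor
networks by local angle information,'' \emph{ACM Trans. Sensor Networks}
5:1 (2009).

\bibitem{CF}
G. Carlsson and B. Filippenko, ``The space of sections of a smooth
function,'' preprint (2020).

\bibitem{CDEG}
E. W. Chambers, V. de Silva, J. Erickson, and R. Ghrist, ``Rips
complexes of planar point sets,'' arXiv preprint (2007); published as
``Vietoris--Rips complexes of planar point sets,'' \emph{Discrete
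Comput. Geom.} 44 (2010), 75--90.

\bibitem{DG}
V. de Silva and R. Ghrist, ``Coordinate-free coverage in sensor networks
with controlled boundaries via homology,'' \emph{Intl. J. Robotics
Research} 25:12 (2006), 1205--1222.

\bibitem{GK}
R. Ghrist and S. Krishnan, ``Positive Alexander duality for pursuit and
evasion,'' \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 308--327.

\end{thebibliography}

\end{document}
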